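\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{cor1}{Corollary 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\mathcal G_{LD}}
\newcommand{\B}{\mathcal B}
\newcommand{\Rem}{R_\epsilon}
\newcommand{\np}{\nabla^\perp}
\newcommand{\av}[1]{\Bigl\langle #1\Bigr\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Sharp estimates for the Lawrence-Doniach energy]{Sharp Estimates for the Lawrence-Doniach Energy in Applied Fields of Arbitrary Direction}
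\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lawrence-Doniach energy, layered superconductor, oblique field, renormalized energy}

\begin{abstract}
We estimate the minimum Lawrence-Doniach energy of a bounded cylinder $\Omega\times[0,L]$ in a constant applied field of strength $h$. The direction of the field and the interlayer distance $s$ are arbitrary. With $\ell=\ln\frac1{\ep\sqrt h}$, we give an explicit formula whose remainder, $O(h+\ell^{3/2}h^{1/2})$, is of optimal order. For a perpendicular field with $|\ln\ep|\ll h\ll\ep^{-2}$ and a $C^2$ cross-section we also compute the remainder. Uniformly in the number of layers and in the Josephson constant, the minimum is
$(L+s)\bigl[|\Omega|h(\frac\ell2+c_*)-\frac13|\partial\Omega|\ell^{3/2}h^{1/2}\bigr]+o(h+\ell^{3/2}h^{1/2})$,
where $c_*$ is a universal constant. The corresponding expansion for the anisotropic Ginzburg-Landau energy follows.
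\end{abstract}
\maketitle

\section{Introduction}

In the Lawrence-Doniach model, a layered superconductor is a stack of planar Ginzburg-Landau superconductors, each tied to its neighbors by a Josephson term. Chapman, Du and Gunzburger \cite{CDG} proved that minimizers exist, and that the anisotropic Ginzburg-Landau model is recovered when the spacing $s$ tends to zero with the other parameters fixed. Regularity and the normal state were studied by Bauman and Ko \cite{BK}.

We are concerned with the mixed phase, in which the field strength $h$ satisfies $|\ln\ep|\ll h\ll\ep^{-2}$. For the planar Ginzburg-Landau energy, Sandier and Serfaty found the leading term of the minimum in this regime (see \cite{SS1}), and later its value up to $o(1)$ per vortex \cite{SS3}. Kachmar \cite{Ka} found the leading term in three dimensions.

For the Lawrence-Doniach energy, Alama, Bronsard and Sandier treated the gauge-periodic problem for fields along the axes \cite{ABS1}, and for oblique fields of order $|\ln\ep|$ with $s=\ep^\alpha$ \cite{ABS2}. In a bounded sample $D$, Peng \cite{Pe} treated perpendicular fields of order $|\ln\ep|$. The result closest to ours is due to Bauman and Peng \cite{BP}: in a perpendicular field with $|\ln\ep|\ll h\ll\ep^{-2}$, the minimum energy is
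\begin{equation}\label{BP}
\frac{|D|}2\,h\ln\frac1{\ep\sqrt h}\,\bigl(1+O(s^{1/7})+o(1)\bigr)\qquad\text{as }(\ep,s)\to(0,0).
\end{equation}
Oblique fields in this range are left open in both \cite{BP} and \cite{ABS2}. Here we allow every direction and every spacing, and we find the true size of the error.

Let $\Omega\subset\R^2$ be a bounded simply connected Lipschitz domain. Let $D=\Omega\times[0,L]$ and $s=L/N$, where $N\ge1$. For a planar order parameter $u$ and a planar potential $A$, set
\[
e(u,A)=\tfrac12|\nabla_Au|^2+\frac{(1-|u|^2)^2}{4\ep^2},\qquad\nabla_A=\nabla-iA .
\]
In a constant applied field $H=(\hat H,H_3)\in\R^2\times\R$, the Lawrence-Doniach energy is
\begin{gather*}
\G(u,A)=s\sum_{n=0}^N\int_\Omega e(u_n,A_n)+\mathcal J(u,A)+\frac12\int_{\R^3}|\nabla\times A-H|^2,\\
\mathcal J(u,A)=s\sum_{n=0}^{N-1}\int_\Omega\frac{1}{2\lambda^2s^2}\Bigl|u_{n+1}-u_ne^{i\int_{ns}^{(n+1)s}A^3dx_3}\Bigr|^2 .
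\end{gather*}
Here $\lambda>0$, $u_n\in H^1(\Omega;\mathbb C)$, $A\in H^1_{loc}(\R^3;\R^3)$, and $A_n$ is the trace of $(A^1,A^2)$ on $\{x_3=ns\}$. We write $x=(\hat x,x_3)$ and define
\begin{gather*}
h=(H_3^2+\lambda^{-2}|\hat H|^2)^{1/2},\qquad r=h^{-1/2},\qquad\ell=\ln\frac r\ep,\qquad\sigma=\min\{\max\{\lambda s,\ep\},r\},\\
\Phi=\frac12\Bigl(h\ln\frac r\sigma+|H_3|\ln\frac\sigma\ep\Bigr),\qquad\Rem=h+\ell^{3/2}h^{1/2}.
\end{gather*}
Our first result is the following.

\begin{thm1}
There is a constant $C=C(\Omega,L,\lambda)$ such that, for all $N\ge1$, all $0<\ep\le1$ and all $H$ with $1\le h\le\ep^{-2}$,
\[
-C\Rem\le\min\G-(L+s)|\Omega|\,\Phi\le Ch .
\]
\end{thm1}
\noindent(See Theorems \ref{UB1} and \ref{LB1}.)

For a perpendicular field $\Phi=h\ell/2$. Thus the relative error in \eqref{BP} is improved to $O(s+\ell^{-1}+\sqrt{\ell/h})$, and the term $s$ only records that there are $N+1$ layers. For any fixed direction with $H_3\ne0$ we get $\min\G\sim(L+s)|\Omega|\Phi$ throughout the mixed phase, however $s$ behaves. If $H_3=0$, then $\ell$ may be replaced by $\ln(r/\sigma)$ in $\Rem$, because the energy decreases when $\ep$ is replaced by $\sigma$.

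The formula covers three regimes. If $\lambda s\le\ep$, then $\Phi=h\ell/2$, as in a continuous anisotropic medium. If $\lambda s\ge r$, then $\Phi=|H_3|\ell/2$, and the parallel component of the field costs nothing to leading order. In between, the two terms of $\Phi$ are the energies of vortex lines of thickness $\lambda s$ and of the planar vortices at which these lines cross the layers. This is the staircase picture found in \cite{ABS2} for fields of order $|\ln\ep|$.

For perpendicular fields we identify both terms of the remainder. Let $c_*=\min W+\gamma/2\pi$, where $W$ is the renormalized energy of \cite{SS3} and $\gamma$ is the core energy of a vortex. (See Section 2.)

\begin{thm2}
Assume that $\partial\Omega$ is $C^2$, that $H=he_3$, and that $|\ln\ep|\ll h\ll\ep^{-2}$ as $\ep\to0$. Then, uniformly in $N\ge1$ and $\lambda>0$,
\[
\min\G=(L+s)\Bigl[|\Omega|\,h\Bigl(\frac\ell2+c_*\Bigr)-\frac{|\partial\Omega|}3\,\ell^{3/2}h^{1/2}\Bigr]+o(\Rem).
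\]
\end{thm2}
\noindent(See Theorems \ref{UB2} and \ref{LB2}.)

The perimeter term comes from a vortex-free layer of width $\sqrt{\ell/h}$. It is the main correction when $h\ll\ell^3$, and it shows that $\Rem$ cannot be replaced by $o(\Rem)$ in Theorem 1. In two dimensions this term is implicit in the obstacle problem of \cite{SS3}. Proofs that the triangular lattice minimizes $W$ have recently been announced \cite{OA,MS}. They would give $\min W\approx-0.2011$, but we do not use them. We do not determine the coefficients of the remainder for oblique fields.

The proofs also control the induced field and the Josephson energy. In \cite{BP} the latter was shown to be $o(h\ell)$ as $(\ep,s)\to(0,0)$.

\begin{thm3}
Let $(u,A)$ minimize $\G$. In the setting of Theorem 1, $\int_{\R^3}|\nabla\times A-H|^2\le C\Rem$. In the setting of Theorem 2,
\[
\mathcal J(u,A)+\int_{\R^3}|\nabla\times A-H|^2=o(\Rem).
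\]
\end{thm3}
\noindent(See the end of Section 5.)

Finally, consider the anisotropic Ginzburg-Landau energy
\begin{multline*}
\mathcal G_{AGL}(\psi,A)=\int_D\Bigl[e\bigl(\psi,(A^1,A^2)\bigr)+\frac{|(\partial_3-iA^3)\psi|^2}{2\lambda^2}\Bigr]\\
+\frac12\int_{\R^3}|\nabla\times A-H|^2 .
\end{multline*}
Its leading term was found in \cite{Ka} for $\lambda=1$ and in \cite{BP} for general $\lambda$.

\begin{cor1}
Under the assumptions of Theorem 2, uniformly in $\lambda>0$,
\[
\min\mathcal G_{AGL}=|D|\,h\Bigl(\frac\ell2+c_*\Bigr)-\frac{L|\partial\Omega|}3\,\ell^{3/2}h^{1/2}+o(\Rem).
\]
\end{cor1}
\noindent(See Section 6.)

As in \cite{ABS2}, the lower bound separates the energy below the scale $\sigma$ from the energy above it, and estimates the latter by slicing. To lose only $O(1)$ per vortex, we split the energy exactly into the mean and the variance of the covariant gradient over discs of radius $\sigma$. We then join the averaged layers by quadratic splines. Both the variance and the gain from the splines control the modulus of the interpolant.

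The planar estimate behind this, Lemma \ref{key}, rests on the ball construction of Jerrard \cite{J} and Sandier \cite{Sa}. It is a weighted relative of the mass displacement estimates of \cite{SS2}, and it borrows from there the idea that vortices of the wrong sign have energy to spare. Lemma \ref{glue} is a crude form of the screening used in \cite{ACO,SS3}. The constant $c_*$ is imported from the planar theorem of \cite{SS3}. No layer potentials are needed.

Section 2 collects preliminary facts, and Section 3 contains the upper bounds. The planar estimates are proved in Section 4. They are applied in Section 5 to obtain the lower bounds and Theorem 3. Corollary 1 is proved in Section 6.

\section{Preliminaries}

Constants $c,C>0$ are absolute in Lemma \ref{balls} and in Section 4. Elsewhere they may depend on $\Omega$, $L$ and on quantities declared fixed. We write $B$ for the unit disc, $\np=(-\partial_2,\partial_1)$ and $\langle g\rangle=s\sum_{n=0}^Ng_n$. For an open set $O$ we put $O_t=\{x:\dist(x,O^c)>t\}$. Truncation lowers the energy, so all order parameters are assumed to have modulus at most $1$.

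For a planar pair $(u,A)$ we write $e=e(u,A)$ and
\[
j=\operatorname{Im}(\bar u\,\nabla_Au),\qquad\tilde j=\frac{j}{\max\{|u|^2,1/4\}},\qquad\mu=\curl\tilde j+\curl A .
\]
Then
\begin{equation}\label{jj}
|j|^2\le2e,\qquad|\tilde j|\le4|j|,\qquad|\tilde j-j|\le C\ep e .
\end{equation}
The vorticity $\mu$ vanishes outside $S=\{|u|\le\frac12\}$, and $|\mu|\le C(e+|\curl A|)$. If $u$ is smooth, the integral of $\mu$ over a regular interior component of $S$ is $2\pi$ times the degree of $u$ on its boundary. We use the weights
\[
\varphi(y)=\tfrac3\pi(1-|y|^2)_+^2,\qquad\varphi_\rho=\rho^{-2}\varphi(\cdot/\rho).
\]
They have integral $1$, and $|\nabla\varphi|^2\le C\varphi$.

The first lemma is Jerrard's construction \cite{J}. We recall the proof because we need two nested families.

\begin{lemma}\label{balls}
Let $\ep$ be small and $U=\{|x|<1-\ep^{1/2}\}$. Let $u\in C^\infty(\bar B)$, with $\frac14$ a regular value of $|u|^2$ on $B$ and on $\partial B$. Suppose that $E_0=\int_Be(u,0)\le|\ln\ep|^4$. Then every component of $S$ that meets $U$ has diameter at most $C\ep(1+E_0)$.

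Let $S_k$ be the components contained in $U$, and $n_k$ their degrees. For $t\in\{\ep^{1/2},\ep^{1/4}\}$ there is a finite family $\B(t)$ of disjoint closed discs $B_i$, with centers $z_i$ and radii $r_i$, that covers every $S_k$ with $n_k\neq0$ and satisfies
\begin{equation}\label{ball}
r_i\ge t|d_i|,\qquad\int_{B_i\cap B}e(u,0)\ge\frac{r_i}t\Bigl(\pi\ln\frac t\ep-C\Bigr).
\end{equation}
Here $d_i=\sum_{S_k\subset B_i}n_k$ if $B_i\subset U$, and $d_i=0$ otherwise. Each disc of $\B(\ep^{1/2})$ lies in a disc of $\B(\ep^{1/4})$.
\end{lemma}

\begin{proof}
On a circle in $B$ of radius at least $\ep$ along which $\min|u|=m$, the modulus of $u$ alone contributes energy at least $c(1-m)^2/\ep$. Applied to circles centered on a component, this gives the bound on diameters.

Suppose that $n_k\ne0$, and consider the disc of radius $\rho=\max\{\ep,\diam S_k\}$ about a point of $S_k$. It carries energy at least $c\rho/\ep$. This follows from the same circles if $\diam S_k>4\ep$, and from $\int_{S_k}|\mu|\ge2\pi$ otherwise. Select a disjoint Vitali subfamily of these discs and triple the radii. Then repeatedly merge two intersecting discs into one whose radius is the sum of theirs. We obtain a disjoint cover in which each disc has $r_i\ge\ep$ and energy at least $cr_i/\ep$.

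Let $\Gamma(t)=\pi\ln(1+t/(C_0\ep))$ with $C_0$ large. A circle in $U$ of radius $\rho\ge\ep$ that avoids the discs and encloses total degree $d\ne0$ has energy at least $\Gamma'(\rho/|d|)$. This is clear if $m\le\frac12$. Otherwise the energy is at least
\[
\pi m^2d^2/\rho+c(1-m)^2/\ep\ge\bigl(\rho/(\pi d^2)+\ep/c\bigr)^{-1}.
\]
For small $t$, each disc satisfies $r_i\ge t|d_i|$ and has energy at least $r_i\Gamma(t)/t$. Now increase $t$. Expand the discs with $r_i=t|d_i|$ so as to keep this equality, leave the others fixed, and merge discs when they touch. Both inequalities persist, by the estimate on circles and because $\Gamma(t)/t$ decreases.
\end{proof}

Next we recall the renormalized energy. Sandier and Serfaty \cite[Definitions 1.1, 1.2]{SS3} define an energy per unit area $W(J)$ for divergence-free fields on $\R^2$ with $\curl J=2\pi\sum_p\delta_p-1$. If $J$ is periodic, with $n$ points in a cell $Q$, then
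\[
W(J)=\frac1{|Q|}\lim_{\tau\to0}\Bigl(\frac12\int_{Q\setminus\bigcup B(p,\tau)}|J|^2+\pi n\ln\tau\Bigr).
\]
Let $f_0(|x|)x/|x|$ be the radial vortex of degree one for $\ep=1$. Its energy in $B(0,R)$ is $\pi\ln R+\gamma+o(1)$ as $R\to\infty$, and this defines $\gamma$. We use the following results from \cite[Theorems 1 and 4]{SS3}, the second one only for a disc.

\begin{theorem}[Sandier and Serfaty]\label{SS}
The minimum of $W$ is finite, and there is a minimizing sequence of periodic fields. If $|\ln\ep|\ll h\ll\ep^{-2}$, then
\[
\min_{u,A}\int_B\Bigl[e(u,A)+\tfrac12(\curl A-h)^2\Bigr]=G_0+|B|\,h\,c_*+o(h),
\]
where $G_0$ is the minimum of $\frac\ell2\int_B|-\Delta g+g|+\frac12\|g-h\|_{H^1(B)}^2$ over $g\in h+H^1_0(B)$.
\end{theorem}

\begin{corollary}\label{bulk}
Let $\curl A=1$ on $\R^2$ and $\ep=e^{-\ell}$. Set
\[
f(\ell)=\liminf_{R\to\infty}\ \inf_u\frac1{\pi R^2}\int_{B(0,R)}e(u,A).
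\]
Then $f(\ell)\ge\frac\ell2+c_*-o(1)$ as $\ell\to\infty$.
\end{corollary}

\begin{proof}
If $\xi\in H_0^1(B)$ and $|\xi|\le\ell/2$, then testing $-\Delta g+g$ against $\xi$ gives $G_0\ge h\int\xi-\frac12\|\xi\|_{H^1}^2$. The choice $\xi=\frac\ell2\min\{1,(1-|x|)\sqrt{h/\ell}\}$ yields $G_0\ge|B|h\ell/2-C\ell^{3/2}h^{1/2}$.

Given $\ell_k\to\infty$, choose $R_k\ge e^{\ell_k}$ and functions that attain $f(\ell_k)$ within $1/k$. Rescaled to $B$, they are competitors in Theorem \ref{SS} with $h=R_k^2$ and $\ep=e^{-\ell_k}/R_k$.
\end{proof}

We turn to the three-dimensional potential. Make the change of variables $(\hat x,x_3)\mapsto(\hat x,\lambda x_3)$, treating $A$ as a one-form. The first two terms of $\lambda\G$ become the corresponding terms for $\lambda=1$, with $s,L$ replaced by $\lambda s,\lambda L$. The applied field becomes $(\hat H/\lambda,H_3)$, which has length $h$. The field energy changes by a factor bounded above and below in terms of $\lambda$. Our test configurations have no field energy, and our lower bound uses an arbitrarily small fraction of it. \emph{For Theorem 1 and the first part of Theorem 3 we may therefore take $\lambda=1$.}

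In the Coulomb gauge (see \cite{BK}), $A=A^{ex}+a$, where $A^{ex}$ is linear, $\nabla\times A^{ex}=H$, $a\in L^6(\R^3)$ and
\[
F:=\int_{\R^3}|\nabla a|^2=\int_{\R^3}|\nabla\times A-H|^2 .
\]
Let $\bar a$ be a standard mollification of $a$ at scale $r\le1$. Put
\[
\bar A=A^{ex}+\bar a,\qquad\beta(x)=h+2\sup_{B(x,10r)}|\nabla\bar a|,\qquad\beta_n=\beta(\cdot,ns).
\]
Let $I_0$ denote the first term of $\G$, and let $I=I_0+\mathcal J$.

\begin{lemma}\label{field}
\begin{enumerate}
\item[(a)] For each $\kappa>0$ there is $K$ such that $I_0(u,A)\ge(1-Kr)I_0(u,\bar A)-\kappa F$. When $\lambda=1$, the same holds for $I$.
\item[(b)] For $\omega\subset\Omega$ we have $r^2\langle\int_\omega\beta_n^2\rangle\le C(h|\omega|+rF)$. Also $r^2\int_D\beta^2\le C(h+rF)$.
\item[(c)] Let $\delta\le1$, and let $\zeta\in H^1_0(\Omega)$ satisfy $|\zeta|\le1$ and $\int|\nabla\zeta|^2\le C/\delta$. Then $|\int\zeta\curl\bar a_n|\le C\delta^{-1/4}F^{1/2}$.
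\item[(d)] $\|\bar a_n(\cdot+y)-\bar a_n\|_{L^3(\R^2)}\le C|y|^{1/6}F^{1/2}$ for $y\in\R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $g=a-\bar a$ satisfies $\|g\|_2^2\le Cr^2F$ and $\|\nabla g\|_2^2\le4F$. Since
\[
s|g(\hat x,ns)|^2\le\int_{ns}^{(n+1)s}\bigl(|g|^2+2s|g||\partial_3g|\bigr)\,dx_3,
\]
we get $\langle\|g_n\|_2^2\rangle\le CrF$. Apply the inequality $|p+q|^2\ge(1-\eta)|p|^2-|q|^2/\eta$, with $\eta=Kr$, to the covariant gradients and to the Josephson differences. The total error is at most $CF/K$.

(b) Integrate $(\beta(x)-h)^2\le Cr^{-3}\int_{B(x,11r)}|\nabla a|^2$. On the layers this gives $\langle\int(\beta_n-h)^2\rangle\le C(1+s/r)F$.

(c) Let $\tilde\zeta=\zeta(\hat x)\bigl(1-\delta^{-1/2}(x_3-ns)\bigr)_+$ on $\{x_3>ns\}$. By the divergence theorem, the integral equals $-\int\nabla\tilde\zeta\cdot(\nabla\times\bar a)$. Moreover $\int|\nabla\tilde\zeta|^2\le C\delta^{-1/2}$.

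(d) The trace $\bar a_n$ has $\dot H^{1/2}$ norm at most $CF^{1/2}$. The difference is therefore bounded by $C|y|^{1/2}F^{1/2}$ in $L^2$ and by $CF^{1/2}$ in $L^4$. Interpolate.
\end{proof}

From now on $\delta=(\max\{\ell,1\}/h)^{1/2}$. Note that $r\le\delta$ and $h\ell\delta+\ell^2/\delta\le C\Rem$.

\section{Upper bound}

We first construct staircase vortices. Starting from a lattice of straight vortex lines, we steepen the profile within distance $\sigma$ of each line, so that the line crosses each layer in a round vortex.

\begin{theorem}\label{UB1}
In the setting of Theorem 1, $\min\G\le(L+s)|\Omega|(\Phi+Ch)$.
\end{theorem}

\begin{proof}
Take $\lambda=1$. After a conjugation and a horizontal rotation, $H=h(\sin\theta,0,\cos\theta)$ with $0\le\theta\le\pi/2$. If $\ep>r/4$, take $u_n=0$ and $A=A^{ex}$. Otherwise replace $\sigma$ by $\min\{\sigma,r/4\}$, which changes $\Phi$ by $O(h)$.

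Let $r_0=\sqrt{2\pi}\,r$ and $Q=[-r_0/2,r_0/2]^2$. In the plane of the variable $z=(\xi,x_2)$, let $J$ be a periodic solution of $\operatorname{div}J=0$ and $\curl J=2\pi\sum_{p\in r_0\Z^2}\delta_p-h$, with zero mean. Put $\mathbf A=(0,h\xi)$. There is a unimodular function $U_0$ with $\nabla_{\mathbf A}U_0=iU_0J$. Let $U=\min\{1,\dist(z,r_0\Z^2)/\ep\}U_0$. On $Q$,
\begin{equation}\label{Ubd}
|\nabla_{\mathbf A}U|\le\frac1{|z|}+\frac Cr\quad\text{if }|z|>\ep,\qquad|\nabla_{\mathbf A}U|\le\frac C\ep\quad\text{if }|z|<\ep .
\end{equation}
Let $\psi:\R\to\R$ be such that $\psi(\xi)-\xi$ is $r_0$-periodic. For $t\in Q$, define
\[
u_n=U\bigl(\psi(x_1\cos\theta-ns\sin\theta+t_1),\,x_2+t_2\bigr),\qquad A=h(x_1\cos\theta-x_3\sin\theta+t_1)e_2 .
\]
Then $\nabla\times A=H$ and $A^3=0$. The average of the energy over $t\in Q$ is at most $(L+s)|\Omega|\frac h{2\pi}\int_Q(g_1+g_2)$, where
\begin{align*}
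g_1&=\tfrac12(\psi'\cos\theta)^2|\partial_\xi U|^2+\tfrac12|\partial_2U-ih\xi U|^2+\frac{(1-|U|^2)^2}{4\ep^2},\\
g_2&=\frac1{2s^2}\bigl|U(\psi(\xi-s\sin\theta),x_2)-U(\psi(\xi),x_2)\bigr|^2 .
\end{align*}
In $g_1$, the function $U$ and its derivatives are evaluated at $(\psi(\xi),x_2)$. Both $g_1$ and $g_2$ are periodic, because a translation by a period multiplies $U$ by a phase that depends only on $x_2$. It suffices to achieve
\begin{equation}\label{cell}
\int_Q(g_1+g_2)\le\pi\ln\frac r\sigma+\pi\cos\theta\,\ln\frac\sigma\ep+C .
\end{equation}

If $s\le\ep$, take $\psi(\xi)=\xi$. Then $\int_Qg_2\le\frac12\sin^2\theta\int_Q|\partial_\xi U|^2$, and \eqref{cell} follows from \eqref{Ubd}.

If $s>\ep$, define $\psi$ on $[-r_0/2,r_0/2]$ by
\[
\psi(\xi)=\begin{cases}\xi/\cos\theta&\text{if }|\xi|<\sigma\cos\theta,\\ \sigma\operatorname{sign}\xi&\text{if }\sigma\cos\theta\le|\xi|<\sigma,\\ \xi&\text{if }|\xi|\ge\sigma .\end{cases}
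\]
(If $\cos\theta=0$, then $u_n$ does not depend on $x_1$, and the jump of $\psi$ is harmless.) Since $h|\psi-\xi|\le1/r$, replacing $\xi$ by $\psi$ in the second term of $g_1$ only changes the constant in \eqref{Ubd}.

In the first region we have $\psi'\cos\theta=1$ and $d\xi=\cos\theta\,d\psi$, so the integral of $g_1$ there is at most $\cos\theta\,(\pi\ln(\sigma/\ep)+C)$. In the second region $g_1\le C/(\sigma^2+x_2^2)$, and the integral is $O(1)$.

If $s>r/4$, then $g_2\le Ch$. If $s\le r/4$, then $s=\sigma$, and on $\{|\xi|\le2\sigma\}$ we have $g_2\le C/(\sigma^2+x_2^2)$. Elsewhere $\psi$ is the identity on $[\xi-s\sin\theta,\xi]$. In both cases
\[
\int_Qg_2\le\tfrac12\sin^2\theta\int_{Q\cap\{|\xi|>\sigma\}}|\partial_\xi U|^2+C .
\]
Adding the integral of $g_1$ over the third region gives at most
\[
\frac12\int_{Q\cap\{|\xi|>\sigma\}}|\nabla_{\mathbf A}U|^2+C\le\pi\ln\frac r\sigma+C .
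\]
This proves \eqref{cell}.
\end{proof}

\begin{theorem}\label{UB2}
In the setting of Theorem 2,
\[
\min\G\le(L+s)\Bigl[|\Omega|h\Bigl(\frac\ell2+c_*\Bigr)-\frac{|\partial\Omega|}3\ell^{3/2}h^{1/2}\Bigr]+o(\Rem).
\]
\end{theorem}

\begin{proof}
We take $A=\frac h2(-x_2,x_1,0)$ and the same function $u$ on every layer. Then only $\int_\Omega e$ has to be estimated.

Fix a periodic field $J_0$ with $W(J_0)$ close to $\min W$. Let $J=r^{-1}J_0(\cdot/r)$, with singular points $p$. Fix $\tau>0$ so small that the discs $B(p,2\tau r)$ are disjoint, and write $t=\dist(x,\partial\Omega)$. Choose a function $0\le\zeta\le1$ with the following properties:
\begin{itemize}
\item $\zeta=0$ for $t\le\delta$, and $\zeta=1$ for $t\ge\delta+Cr$;
\item $|\nabla\zeta|\le C/r$;
\item $\zeta\equiv0$ or $\zeta\equiv1$ on each $B(p,\tau r)$.
\end{itemize}
Then
\[
\curl(\zeta J)=2\pi\sum_{\zeta(p)=1}\delta_p-h+g,\qquad g=h(1-\zeta)+\np\zeta\cdot J .
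\]
Here $g=h$ for $t<\delta$, $g=0$ for $t>\delta+Cr$, and $|g|\le Ch$.

Use normal coordinates $(y,t)$ near $\partial\Omega$, with Jacobian $1-k(y)t$. Let $Z$ be the field tangent to the level lines of $t$ whose component along them is
\[
\pm(1-kt)^{-1}\int_t^{\delta+Cr}(1-kt')\,g(y,t')\,dt'
\]
for $t<\delta+Cr$, and zero otherwise. The sign is chosen so that $\curl Z=-g$. Then $|Z|\le(1+C\delta)h(\delta+C'r-t)_+$.

Since $\Omega$ is simply connected, there is a unimodular function $u_0$ with $\nabla_Au_0=iu_0(\zeta J+Z)$. To obtain $u$, multiply $u_0$ by $f_0(|x-p|/\ep)/f_0(\tau r/\ep)$ in each disc $B(p,\tau r)$ with $\zeta(p)=1$.

Near $p$, the field $J-\np\ln|x-p|$ is bounded by $C(J_0)/r$. The definitions of $W$ and $\gamma$ then show that each period cell contained in $\{t>\delta+Cr\}$ has energy per unit area
\[
h\Bigl(\frac\ell2+W(J_0)+\frac\gamma{2\pi}+O(\tau)+o(1)\Bigr).
\]
These cells have total area $|\Omega|-(1+o(1))|\partial\Omega|\delta$. The rest of $\{t>\delta\}$ meets $O(1/r)$ cells and contributes $O(\ell/r)=o(\Rem)$. The layer $\{t<\delta\}$ contributes at most $\frac12\int|Z|^2\le(1+o(1))|\partial\Omega|h^2\delta^3/6$. Finally,
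\[
\frac{h^2\delta^3}6-\frac{h\ell\delta}2=-\frac13\ell^{3/2}h^{1/2}.
\]
Let $\ep\to0$, then $\tau\to0$, and then $W(J_0)\to\min W$.
\end{proof}

\section{A priori estimates}

This section is two-dimensional, and no minimality is assumed. The first lemma bounds the energy from below by the vorticity, with a bounded loss per vortex.

\begin{lemma}\label{key}
Let $l=\ln(1/\ep)$ be large and let $u,A\in H^1(B)$. Put
\[
M=1+\frac1l\int_Be+\int_B(\curl A)^2 .
\]
Then $j=J+J'$, where
\begin{equation}\label{key1}
\int\varphi e\ge\frac l2\Bigl|\int\varphi\mu\Bigr|+\frac12\int\varphi|J|^2-CM,\qquad\int\varphi|J'|^{3/2}\le CM .
\end{equation}
If $\int_Be\le l/2$ and $\int_B(\curl A)^2\le1$, then also
\begin{equation}\label{key2}
\Bigl|\int\varphi\mu\Bigr|\le C\ep^{1/2}\int_B\bigl[(e-\ep^{-1})_++(\curl A)^2\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By approximation, and by weak compactness for $J$ and $J'$, we may assume that $u$ and $A$ are smooth and that $\frac14$ is a regular value as in Lemma \ref{balls}. Replacing $(u,A)$ by $(\bar u,-A)$ if necessary, we may assume that $\int\varphi\mu\ge0$.

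Let $\xi$ be Lipschitz with $\xi=0$ on $\partial B$, and put $V=-\np\xi/\varphi$. By \eqref{jj},
\begin{equation}\label{dual}
\begin{gathered}
e\ge\tfrac12|j-V|^2+V\cdot j-\tfrac12|V|^2,\\
\int\varphi V\cdot j=\int\xi\mu-\int\xi\curl A+O\bigl(\ep lM\|\nabla\xi\|_\infty\bigr).
\end{gathered}
\end{equation}
If $M\ge l^2$, take $\xi=l\varphi/2$ and $J'=V$. Then \eqref{key1} follows at once, because $\int\varphi|V|^2\le Cl^2$. So assume that $M<l^2$. We call a quantity \emph{negligible} if it is $O(\ep^c)$.

\emph{Step 1: the discs.} Use the gauge in which $\operatorname{div}A=0$ in $B$ and $A$ is tangent to $\partial B$. Then $\|A\|_{L^4}\le C\|\curl A\|_{L^2}$, so $E_0\le ClM$ and Lemma \ref{balls} applies. For both families,
\[
\sum|d_i|\le\frac1t\sum r_i\le CM .
\]
If $\zeta$ is Lipschitz and vanishes on $\partial B$, then
\begin{equation}\label{jac}
\Bigl|\int\zeta\mu-2\pi\sum_{\B(t)}d_i\zeta(z_i)\Bigr|\le CtM\|\nabla\zeta\|_\infty\int_B|\mu| .
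\end{equation}
Indeed, $\mu$ is supported in $S$ and has integral $2\pi n_k$ over $S_k$. The sets $S_k$ and $B_i$ have diameter at most $CtM$. Components and discs not contained in $U$ lie within $CtM$ of $\partial B$.

Under the hypotheses of \eqref{key2} we have $E_0\le l+C$ and $M\le C$. By \eqref{ball}, all degrees in $\B(\ep^{1/2})$ then vanish. On $S$ we have $e\ge9/(64\ep^2)$, and hence $|\mu|\le C[(e-\ep^{-1})_++(\curl A)^2]$. So \eqref{key2} follows from \eqref{jac}.

\emph{Step 2: the test function.} Put $\tau=\ep^{1/4}$. Let $\B_+$ consist of the discs of $\B(\tau)$ with $d_i>0$. Let $\B_-$ consist of the discs of $\B(\tau^2)$ that are not contained in a disc of $\B_+$. All these discs are disjoint, and we call their union $Z$. Put
\[
\Sigma_\pm=\sum_{\B_\pm}\varphi(z_i)|d_i|,\qquad\xi=\varphi g,\qquad g(x)=\ln\frac3{\tau+\dist(x,\bigcup\B_+)},
\]
with $g=0$ if $\B_+$ is empty. Then $0\le g\le\ln(3/\tau)$ on $B$, and $g=\ln(3/\tau)$ on the discs of $\B_+$. Also $|\nabla\xi|\le C/\tau$.

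For $B_i\in\B_+$ let $t_i=\dist(\cdot,B_i)$. Since $\tau\le r_i\le\tau^{1/2}$, polar coordinates give
\[
\int_{B\setminus B_i}\frac\varphi{(\tau+t_i)^2}\le\frac{\pi l}2\varphi(z_i)+C\frac{r_i}\tau,\qquad\int_B(\tau+t_i)^{-3/2}\le C\frac{r_i}\tau .
\]
At each point, with $B_i$ the nearest disc of $\B_+$, we have $|\nabla g|\le(\tau+t_i)^{-1}$ and
\[
g^{3/2}+g^2+g|\nabla g|+|\nabla g|^{3/2}\le C(\tau+t_i)^{-3/2}.
\]
Now $V=-\np g-g\np\varphi/\varphi$ and $|\nabla\varphi|^2\le C\varphi$. Summing over $i$, we find
\begin{equation}\label{V}
\frac12\int\varphi|V|^2\le\frac{\pi l}4\Sigma_++CM,\qquad\int\varphi|V|^{3/2}+\int\xi^2\le CM .
\end{equation}

Apply \eqref{jac} to $\xi$ with $t=\tau^2$. The error is negligible. The degrees of the small discs inside a disc $B_i\in\B_+$ add up to $d_i$. Hence
\[
\int\xi\mu\ge\frac{\pi l}2(\Sigma_+-\Sigma_-)-CM .
\]
The integral $\int_Z|\nabla\xi||j|$ is negligible. Indeed, the discs of $\B_+$ have total radius at most $C\tau M$, and $|\nabla\xi|\le Cl$ on them. The discs of $\B_-$ have total radius at most $C\tau^2M$.

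Set $J=(j-V)1_{B\setminus Z}$ and $J'=j-J$. The bound for $J'$ follows from \eqref{V} and H\"older's inequality on $Z$. From \eqref{dual} and \eqref{V} we get
\[
\int_{B\setminus Z}\varphi e\ge\frac12\int\varphi|J|^2+\frac{\pi l}4\Sigma_+-\frac{\pi l}2\Sigma_--CM .
\]

\emph{Step 3: the energy in the discs.} On each disc of $Z$ we may replace $\varphi$ by $\varphi(z_i)$ and $A$ by $0$, with a negligible total error. So \eqref{ball} gives
\[
\int_Z\varphi e\ge\frac{3\pi l}4\Sigma_++\frac{\pi l}2\Sigma_--CM .
\]
Adding the last two inequalities yields $\int\varphi e\ge\frac12\int\varphi|J|^2+\pi l\Sigma_+-CM$. Finally, \eqref{jac} with $t=\tau$ shows that $\int\varphi\mu\le2\pi\Sigma_+$ up to a negligible error.
\end{proof}

Next we split the energy at a scale $\rho\ge\ep$. Let $u\in H^1(\omega)$ with $\omega$ bounded and open, and let $A$ be smooth. Let $\beta$ be any function with $\beta(x)\ge\sup_{B(x,\rho)}|\curl A|$. Put $T(x,y)=\exp(-i\int_x^{x+y}A)$, the integral being taken along the segment. On $\omega_\rho$ define
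\begin{gather*}
v(x)=\int\varphi_\rho(y)\,T(x,y)\,u(x+y)\,dy,\\
m(x)=\int\varphi_\rho(y)\,T(x,y)\,(\nabla_Au)(x+y)\,dy .
\end{gather*}
Then $\varphi_\rho*e=\frac12|m|^2+X$, where
\[
X(x)=\int\varphi_\rho(y)\Bigl[\frac12|T\nabla_Au-m(x)|^2+\frac{(1-|u|^2)^2}{4\ep^2}\Bigr]dy\ge0,
\]
with $u$ and $\nabla_Au$ evaluated at $x+y$.

\begin{lemma}\label{mean}
We have $|v|\le1$, $|\nabla_Av-m|\le C\rho\beta$ and $|m|^2\le K_0(\rho^{-2}+\rho^2\beta^2)$ with $K_0$ absolute. Moreover
\[
\rho^{-2}(1-|v|^2)^2\le C\bigl(\min\{X,\rho^{-2}\}+\rho^2\beta^2\bigr).
\]
\end{lemma}

\begin{proof}
The bound on $\nabla_Av-m$ follows from
\[
\nabla_x\int_x^{x+y}A=A(x+y)-A(x)+O(\rho\beta).
\]
For the other bounds, rescale so that $x=0$ and $\rho=1$. Use the radial gauge, in which $T=1$ and $|A|\le\beta$. An integration by parts gives $|m|\le C+\beta$.

For the last bound we may assume that $\beta\le1$. Let $q(y)=v(0)+m(0)\cdot y$, which is then bounded. Poincar\'e's inequality for the weight $\varphi$ gives $\int\varphi|u-q|^2\le C(X+\beta^2)$. Since $\ep\le1$ after rescaling, it follows that $\int\varphi(1-|q|^2)^2\le C(X+\beta^2)$. But $1-|q|^2$ is a polynomial of degree at most two, so this integral controls its value at $0$.
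\end{proof}

\begin{proposition}\label{planar}
Let $\chi:\R^2\to[0,1]$ be Lipschitz and vanish outside $\omega_{3\rho}$. Suppose that $|\nabla\chi|^2\le(1-\chi)\Psi$ for some function $\Psi\ge0$. Put $l=\ln(\rho/\ep)$. There is a number $\Lambda\in[0,l]$, depending only on $l$ and satisfying $\Lambda\ge l-C$, such that
\begin{multline*}
\int_\omega e\ge\frac\Lambda2\Bigl|\int\chi\,\varphi_\rho*\curl A\Bigr|+\int\chi\Bigl(\frac12|m|^2+c\,\frac{(1-|v|^2)^2}{\rho^2}\Bigr)\\
-C\Lambda^2\int\Psi-C\rho^2\int_\omega\beta^2 .
\end{multline*}
\end{proposition}

\begin{proof}
If $l$ is bounded, take $\Lambda=0$ and use Lemma \ref{mean}. So let $l$ be large, rescale so that $\rho=1$, and put $e^\sharp=(e-K_0)_+$. We claim that on $\omega_1$
\begin{equation}\label{high}
X\ge\frac l2|\varphi*\mu|+\min\{X,1\}-\frac Cl\int_{B(x,1)}e^\sharp-C\beta^2 .
\end{equation}
If the hypotheses of \eqref{key2} hold on $B(x,1)$, then \eqref{key2} shows that the last two terms absorb the first. If they fail, then $1\le C(l^{-1}\int_{B(x,1)}e^\sharp+\beta^2)$. The last two terms then absorb $CM$, $\frac12|m|^2$ and $\min\{X,1\}$, and \eqref{high} follows from \eqref{key1}.

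Since $\frac12|\nabla_Au|^2\le|T\nabla_Au-m|^2+|m|^2$, we have $\varphi*e^\sharp\le2X+K_0\beta^2$. Therefore
\[
\int\chi(x)\int_{B(x,1)}e^\sharp\le\pi\int_{\omega_2}e^\sharp\le C\int_{\omega_1}(X+\beta^2).
\]
Let $\Lambda=l-C_1\ge l/2$, with $C_1$ a large constant. Then
\[
\int_\omega e\ge\int_{\omega_1}\varphi*e\ge\frac{C_1}l\int_{\omega_1}X+\frac\Lambda l\int\chi X+\frac12\int\chi|m|^2+\frac12\int_{\omega_1}(1-\chi)\,\varphi*e .
\]
Insert \eqref{high} in the second term. The first term absorbs the resulting error in $e^\sharp$, and Lemma \ref{mean} converts $\min\{X,1\}$ into the stated potential term. Finally,
\[
\int\chi\,\varphi*\mu=\int\chi\,\varphi*\curl A-\int\np\chi\cdot\varphi*\tilde j,
\]
and by \eqref{jj}
\begin{equation}\label{absorb}
\frac\Lambda2|\nabla\chi|\,|\varphi*\tilde j|\le\frac12(1-\chi)\,\varphi*e+C\Lambda^2\Psi .
\end{equation}
The proposition follows.
\end{proof}

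The last lemma localizes Corollary \ref{bulk}.

\begin{lemma}\label{glue}
Let $\ep=e^{-\ell}$, $P=\lceil\ell^{5/4}\rceil$, $Q=(0,P)^2$ and $\curl A=1$. Let $u\in H^1(Q)$ have trace in $H^1(\partial Q)$. Then, as $\ell\to\infty$ and uniformly in $u$,
\[
\int_Qe\ge\Bigl(\frac\ell2+c_*-o(1)\Bigr)P^2-C\ell P-C\int_{\partial Q}(\ell|j|+e),
\]
where only tangential derivatives are counted on $\partial Q$.
\end{lemma}

\begin{proof}
If $|u|<\frac12$ somewhere on $\partial Q$, then $\int_{\partial Q}e\ge c/\ep$ and there is nothing to prove. Otherwise extend $A$ to $\R^2$ with curl $1$, and place gauge-equivalent copies of $u$ on the squares $Q+(P+1)\Z^2$. The rest of the plane is a union of unit squares $Q'$, with $2P+1$ of them per period. All their vertices lie on the copies of $\partial Q$.

On the edges that lie in those copies, set $g=u/|u|$. Along each remaining edge, join the endpoint values by a unimodular function whose covariant phase derivative is constant and at most $\pi$ in size. Fix $Q'$, and let $\Sigma$ be the part of $\partial Q'$ that lies in the copies of $\partial Q$. Use a gauge in which $|A|\le C$ on $Q'$. The degree $k$ of $g$ on $\partial Q'$ satisfies
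\[
|k|\le C\Bigl(1+\int_\Sigma|j|\Bigr),\qquad k^2\le C\int_{\partial Q'}|g'|^2\le C\Bigl(1+\int_\Sigma e\Bigr).
\]

Choose $|k|$ equally spaced points $z_i$ on a fixed segment inside $Q'$. Let
\[
g_k(z)=\prod_i\frac{z-z_i}{\max\{|z-z_i|,\ep\}},
\]
conjugated if $k<0$. Its energy in $Q'$, without the potential $A$, is at most
\[
C\sum_{i,i'}\ln\frac2{\max\{|z_i-z_{i'}|,\ep\}}\le C(\ell|k|+k^2).
\]
On $\partial Q'$ we have $g=g_ke^{i\phi}$ with $\|\phi'\|_{L^2}\le C\|g'\|_{L^2}$. Extending $\phi$ harmonically, we extend $g$ to $Q'$ with energy at most $C\ell+C\int_\Sigma(\ell|j|+e)$.

To match the moduli, multiply this extension by $1-(1-|u(x')|)(1-|x-x'|/\ep)_+$, where $x'$ is the nearest point of the copies of $\partial Q$. This factor has energy at most $C+C\int_{\partial Q}e$ per period. We have now defined a function on $\R^2$, and it shows that
\[
f(\ell)(P+1)^2\le\int_Qe+C\ell P+C\int_{\partial Q}(\ell|j|+e).
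\]
Apply Corollary \ref{bulk}.
\end{proof}

\section{Lower bound}

For an open set $O$ in $\R^2$ or $\R^3$ we use the cutoff
\[
\chi[O]=1-\bigl(1-\dist(\cdot,O^c)/\delta\bigr)_+^2 .
\]
It satisfies $|\nabla\chi|^2\le(1-\chi)\Psi$ with $\Psi=4\delta^{-2}1_{O\setminus O_\delta}$. For each set $O$ used below, $\int\Psi\le C/\delta$.

\begin{theorem}\label{LB1}
Let $\lambda=1$ and $\kappa>0$. In the setting of Theorem 1, every configuration satisfies
\[
I(u,A)+\kappa F\ge(L+s)|\Omega|\Phi-C\Rem,
\]
where $C=C(\Omega,L,\kappa)$.
\end{theorem}

\begin{proof}
We may assume that $\delta$ is as small as we wish, since otherwise $\Phi\le h\ell/2\le C\Rem$. Call an error \emph{admissible} if, for each $\kappa'>0$, it is at most $C\Rem+\kappa'F$ once $\delta$ is small enough. The quantities
\[
h,\qquad h\ell\delta,\qquad\ell^2/\delta,\qquad rF,\qquad\ell\delta^{-1/4}F^{1/2}
\]
are admissible. So are the integrals in Lemma \ref{field}(b). By Lemma \ref{field}(a) and the bound $r\Phi\le h\ell\delta$, it suffices to prove that $I(u,\bar A)\ge(L+s)|\Omega|\Phi$ up to admissible errors.

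\emph{Step 1: scales below $\sigma$.} Apply Proposition \ref{planar} to $(u_n,\bar A_n)$, with $\rho=\sigma$ and $\chi_1=\chi[\Omega_{3r}]$. Denote the averaged quantities by $v_n$ and $m_n$. We have $\curl\bar A_n=H_3+\curl\bar a_n$, and Lemma \ref{field}(c) applies to $\varphi_\sigma*\chi_1$. Hence, up to admissible errors,
\begin{equation}\label{step1}
\begin{gathered}
I_0(u,\bar A)\ge\frac12(L+s)|\Omega||H_3|\ln\frac\sigma\ep+I_1,\\
I_1=\av{\int\chi_1\Bigl(\frac12|m_n|^2+c\frac{(1-|v_n|^2)^2}{\sigma^2}\Bigr)} .
\end{gathered}
\end{equation}
If $r/\sigma$ is bounded, we are done. Assume then that $\eta=\sigma/r$ is small. In particular $s\le\sigma=\max\{s,\ep\}$.

\emph{Step 2: interpolation.} After a smooth change of gauge, $\bar A^3=0$, and so $|\partial_3\bar A|\le|\nabla\times\bar A|$. Put $\Delta_n=v_{n+1}-v_n$. The phases $T$ used on consecutive layers differ by at most $Cs\sigma\beta_n$. Therefore
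\begin{equation}\label{Delta}
|\Delta_n|\le\varphi_\sigma*|u_{n+1}-u_n|+Cs\sigma\beta_n .
\end{equation}
Let $b$ be the centered quadratic B-spline. It is nonnegative, is supported in $[-\frac32,\frac32]$, has integral $1$, and satisfies $\sum_nb(\cdot-n)=1$. On $D'=\Omega_{3r+\delta}\times(s,L-s)$, where $\chi_1=1$, set
\[
w(\hat x,x_3)=\sum_nb(x_3/s-n)\,v_n(\hat x).
\]
Then $|w|\le1$. Lemma \ref{mean} shows that the horizontal covariant gradient of $w$ satisfies
\begin{equation}\label{hor}
|\hat\nabla_{\bar A}w|\le\sum_nb(x_3/s-n)\bigl(|m_n|+C\sigma\beta_n\bigr).
\end{equation}
On the interval $|x_3-ns|\le s/2$, the function $s\,\partial_3w$ interpolates linearly from $\Delta_{n-1}$ to $\Delta_n$. Thus
\begin{equation}\label{ver}
s\int_{|x_3-ns|\le s/2}|\partial_3w|^2dx_3=\frac{|\Delta_{n-1}|^2+|\Delta_n|^2}2-\frac{|\Delta_n-\Delta_{n-1}|^2}6 .
\end{equation}

The negative term in \eqref{ver} controls the modulus of $w$. On the same interval,
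\[
1-|w|^2\le\sum_{|k-n|\le1}(1-|v_k|^2)+|\Delta_{n-1}|^2+|\Delta_n|^2 .
\]
We also have the identity
\[
|\Delta_{n-1}|^2+|\Delta_n|^2=|v_{n+1}|^2+|v_{n-1}|^2-2|v_n|^2-2\operatorname{Re}\bigl(\bar v_n(\Delta_n-\Delta_{n-1})\bigr).
\]
Together they give
\begin{equation}\label{pot}
(1-|w|^2)^2\le C\sum_{|k-n|\le1}(1-|v_k|^2)^2+C|\Delta_n-\Delta_{n-1}|^2 .
\end{equation}

Combine \eqref{Delta}--\eqref{pot}, using Jensen's inequality and $(1-\eta)(p+q)^2\le p^2+q^2/\eta$. Since $s\le\sigma$ and $\sigma^2/\eta\le r^2$, we obtain, for a large absolute constant $K$,
\begin{equation}\label{step2}
(1-\eta)\int_{D'}\Bigl[\frac12|\nabla_{\bar A}w|^2+\frac{(1-|w|^2)^2}{4(K\sigma)^2}\Bigr]\le I_1+\mathcal J(u,\bar A)+Cr^2\av{\int_\Omega\beta_n^2}.
\end{equation}
Here $\nabla_{\bar A}$ is the full three-dimensional covariant gradient.

\emph{Step 3: scales above $\sigma$.} We may assume that $K\sigma\le r$. On each plane $\Pi$ orthogonal to $H$, the tangential part of $\bar A$ has curl $h+(\nabla\times\bar a)\cdot H/h$. Apply Proposition \ref{planar} to $w$ on $D'\cap\Pi$, with $K\sigma$ in place of $\ep$, with $\rho=r$, and with the restriction of $\chi[D'_{3r}]$ as cutoff. Discard the nonnegative second term there, and integrate over the planes.

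The cutoff has integral at least $|D|-C\delta$. The term containing $\nabla\times\bar a$ is at most $C\ell F^{1/2}$. So, up to admissible errors, the integral over $D'$ in \eqref{step2} is at least $\frac12|D|h\ln(r/\sigma)$.

The factor $1-\eta$ costs at most $Ch\eta\ln(1/\eta)\le Ch$. Replacing $L$ by $L+s$ costs at most $Csh\ell\le Ch\ell\delta$. Combining this with \eqref{step1} and \eqref{step2} proves the theorem.
\end{proof}

The sharp lower bound for perpendicular fields does not use the Josephson term.

\begin{theorem}\label{LB2}
Let $\kappa>0$. In the setting of Theorem 2, uniformly over $N$ and over all configurations,
\[
I_0(u,A)+\kappa F\ge(L+s)\Bigl[|\Omega|h\Bigl(\frac\ell2+c_*\Bigr)-\frac{|\partial\Omega|}3\ell^{3/2}h^{1/2}\Bigr]-o(\Rem).
\]
\end{theorem}

\begin{proof}
Here $\ell\to\infty$ and $\delta=\sqrt{\ell/h}\to0$. We may assume that the left side is at most $(L+s)|\Omega|h\ell/2+C\Rem$. By Lemma \ref{field}(a), after halving $\kappa$, we may replace $A$ by $\bar A$ at a cost $O(rh\ell)=o(\Rem)$. We write $e,j,\mu$ for the quantities associated with $(u_n,\bar A_n)$. Thus
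\begin{equation}\label{apriori}
\av{\int_\Omega e}+\kappa F\le(L+s)|\Omega|\frac{h\ell}2+C\Rem\le Ch\ell .
\end{equation}

For $x\in\Omega_r$ put $\mathcal M=h+(\ell r^2)^{-1}\int_{B(x,r)}e+r^2\beta_n^2$. Rescale Lemma \ref{key} to $B(x,r)$. Using $\frac12|J|^2\ge Y\cdot J-\frac12|Y|^2$ and $|j|^{3/2}\le C(1+|J|^2+|J'|^{3/2})$, we obtain, for every $Y\in\R^2$,
\begin{align}
\varphi_r*e&\ge\frac\ell2|\varphi_r*\mu|+Y\cdot\varphi_r*j-\frac12|Y|^2-C(1+r|Y|)\mathcal M,\label{A}\\
\varphi_r*e&\ge\frac\ell2|\varphi_r*\mu|+c\,r^{-1/2}\varphi_r*|j|^{3/2}-C\mathcal M .\label{Bb}
\end{align}

\emph{Step 1: distribution of the energy.} For small $t\ge0$ let $\chi_t=\chi[\Omega_{t+r}]$. Multiply \eqref{Bb} by $\chi_t$ and integrate. As in \eqref{absorb}, use the remaining energy $(1-\chi_t)\varphi_r*e$ on $\Omega_{t+r}$ to absorb the term in $\nabla\chi_t$. By Lemma \ref{field} and \eqref{apriori}, we have $\langle\int\mathcal M\rangle\le C(h+rF)$, and we get
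\[
\av{\int_{\Omega_t}e}\ge(L+s)\frac{h\ell}2(|\Omega|-Ct)+\frac c{r^{1/2}}\av{\int\chi_t\,\varphi_r*|j|^{3/2}}-C\Rem-\frac\kappa2F .
\]
Comparison with \eqref{apriori} gives
\begin{equation}\label{dist}
\begin{gathered}
F\le C\Rem,\qquad\av{\int_{\Omega_{2\delta}}|j|^{3/2}}\le Cr^{1/2}\Rem,\\
\av{\int_{\Omega\setminus\Omega_t}e}\le C(h\ell t+\Rem).
\end{gathered}
\end{equation}
Consequently, for small $t\ge r$,
\begin{equation}\label{Mcol}
\av{\int_{\Omega_r\setminus\Omega_t}\mathcal M}\le C\bigl(ht+\Rem/\ell+r\Rem\bigr).
\end{equation}

Passing to subsequences, we need only consider two cases.

\emph{Case I: $h/\ell^3\to0$.} Then $h=o(\Rem)$, and we put $\Theta=0$.

\emph{Case II: $h\ge c\ell^3$.} Then $\Rem\le Ch$. Let $P=\lceil\ell^{5/4}\rceil$ and $\rho=Pr$, so that $\delta\ll\rho\ll1$. Let $Q_z$ be the square of side $\rho$ centered at $z$, and put
\[
\Theta(x)=\rho^{-2}\,|\{z\in\Omega_{2\rho}:x\in Q_z\}| .
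\]
Then $\Theta=0$ outside $\Omega_\rho$ and $\Theta=1$ on $\Omega_{3\rho}$. Also $|\nabla\Theta|\le C/\rho$ and $\int\Theta=|\Omega_{2\rho}|$. By \eqref{dist} and H\"older's inequality,
\begin{equation}\label{j32}
\bigl\langle\|j\|_{L^{3/2}(\Omega_{2\delta})}\bigr\rangle\le Ch^{1/2}.
\end{equation}

\emph{Step 2: the boundary layer.} Let $\chi=\chi_0$ and $Y=\frac\ell2\np\chi$. Note that $\Theta=0$ on the support of $Y$, and that $(1-\Theta)\chi=\chi-\Theta$. Multiply \eqref{A} by $1-\Theta$ and integrate over $\Omega_r$. Use $|\varphi_r*\mu|\ge\chi\,\varphi_r*\mu$ and integrate by parts. The result is
\begin{align*}
\int_{\Omega_r}(1-\Theta)\,\varphi_r*e\ge{}&\frac{h\ell}2\int(\chi-\Theta)-\frac{\ell^2}8\int|\nabla\chi|^2+\frac\ell2\int(\chi-\Theta)\,\varphi_r*\curl\bar a_n\\
&+\int Y\cdot\varphi_r*(j-\tilde j)+\frac\ell2\int\np\Theta\cdot\varphi_r*\tilde j\\
&-C\int_{\Omega_r}(1-\Theta+r|Y|)\mathcal M .
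\end{align*}
After $\langle\cdot\rangle$ is applied, each of the last four terms is $o(\Rem)$:
\begin{itemize}
\item By Lemma \ref{field}(c), the first is $O(\ell\delta^{-1/4}\Rem^{1/2})$, and $\ell^2\delta^{-1/2}\le\delta^{1/2}\Rem$.
\item Since $|Y|\le C\ell^{1/2}/r$, \eqref{jj} shows that the second is $O(\ell^{3/2}e^{-\ell}h)$.
\item The third occurs only in Case II. By \eqref{j32} it is $O(\ell h^{1/2}/\rho)=O(h\ell/P)$.
\item In the fourth, the part with $1-\Theta$ is $O(h+r\Rem)$ in Case I. In Case II it is covered by \eqref{Mcol} with $t=3\rho$. The part with $r|Y|$ is covered by \eqref{Mcol} with $t=2\delta$, which gives $O(\ell h^{1/2}+\ell^{-1/2}\Rem+\delta\Rem)$.
\end{itemize}

The left side is at most $\int_\Omega(1-\varphi_r*\Theta)e$. In Case II, $|\varphi_r*\Theta-\Theta|\le(C/P)1_{\Omega\setminus\Omega_{4\rho}}$. So by \eqref{dist} we may replace $\varphi_r*\Theta$ by $\Theta$ at a cost $o(\Rem)$.

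Since $\partial\Omega$ is $C^2$ and $r\ll\delta$,
\[
\int_\Omega(1-\chi)=(1+o(1))\frac{\delta|\partial\Omega|}3,\qquad\int|\nabla\chi|^2=(1+o(1))\frac{4|\partial\Omega|}{3\delta}.
\]
Using $h\ell\delta=\ell^2/\delta=\ell^{3/2}h^{1/2}$, we conclude that
\begin{equation}\label{layer}
\av{\int_\Omega(1-\Theta)e}\ge(L+s)\Bigl[\frac{h\ell}2\int_\Omega(1-\Theta)-\frac{|\partial\Omega|}3\ell^{3/2}h^{1/2}\Bigr]-o(\Rem).
\end{equation}
This completes Case I.

\emph{Step 3: the bulk in Case II.} For $z\in\Omega_{2\rho}$, let $A_z$ be the sum of $A^{ex}_n$ and the mean of $\bar a_n$ over $Q_z$. Then $\curl A_z=h$. On the closed square $Q_z$,
\[
|\bar A_n-A_z|\le q_n,\qquad\text{where }q_n(x)=\rho^{-2}\int_{|y|<2\rho}|\bar a_n(x+y)-\bar a_n(x)|\,dy .
\]
By Lemma \ref{field}(d) and \eqref{dist}, $\|q_n\|_{L^3}\le C\rho^{1/6}h^{1/2}=o(h^{1/2})$. We also have
\[
e(u_n,A_z)\le e+q_n|j|+\tfrac12q_n^2,\qquad|j(u_n,A_z)|\le|j|+q_n .
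\]
Lemma \ref{glue}, rescaled by $r$, therefore gives for almost every $z$
\begin{multline*}
\int_{Q_z}e\ge\Bigl(\frac\ell2+c_*-o(1)\Bigr)h\rho^2-\int_{Q_z}(q_n|j|+q_n^2)\\
-C\ell P-C\int_{\partial Q_z}\bigl(\ell|j|+\ell q_n+re+rq_n^2\bigr).
\end{multline*}
Integrate with respect to $\rho^{-2}dz$ over $\Omega_{2\rho}$, and apply $\langle\cdot\rangle$. The left side becomes $\langle\int\Theta e\rangle$. By \eqref{j32} and H\"older's inequality, the error integral over $Q_z$ contributes $o(h)$. The term $C\ell P$ contributes $O(h\ell/P)$. The boundary integrals are bounded by $C/\rho$ times the corresponding integrals over $\Omega_\rho$. By \eqref{j32} and \eqref{apriori}, they too contribute $O(h\ell/P)=o(h)$. Hence
\[
\av{\int\Theta e}\ge(L+s)\,h\Bigl(\frac\ell2+c_*\Bigr)\int\Theta-o(h).
\]
Add this to \eqref{layer}, and use $\int\Theta\to|\Omega|$.
\end{proof}

Theorem 1 follows from Theorems \ref{UB1} and \ref{LB1}, by the reduction to $\lambda=1$ in Section 2. Theorem 2 follows from Theorems \ref{UB2} and \ref{LB2}, neither of which involves $\lambda$.

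\begin{proof}[Proof of Theorem 3]
For the first assertion, make the reduction to $\lambda=1$. The rescaled energy is at least $I+2\kappa F$ for some $\kappa=\kappa(\lambda)>0$. Theorems \ref{UB1} and \ref{LB1} then give $\kappa F\le C\Rem$.

For the second assertion, write $\G=(I_0+F/4)+(\mathcal J+F/4)$. Apply Theorem \ref{UB2}, and Theorem \ref{LB2} with $\kappa=\frac14$.
\end{proof}

\section{Comparison results}

Let $\ep$, $\lambda$ and $H=he_3$ be fixed. Chapman, Du and Gunzburger \cite[Corollary 5.6]{CDG} proved that
\begin{equation}\label{CDG}
\lim_{N\to\infty}\min\G=\min\mathcal G_{AGL}.
\end{equation}
(See \cite[Section 6]{BP} for the conversion to the present units.)

\begin{proof}[Proof of Corollary 1]
By Theorem 2 there are numbers $\eta_\ep\to0$, independent of $N$ and $\lambda$, such that
\[
\Bigl|\min\G-(L+s)\Bigl[|\Omega|h\Bigl(\frac\ell2+c_*\Bigr)-\frac{|\partial\Omega|}3\ell^{3/2}h^{1/2}\Bigr]\Bigr|\le\eta_\ep\Rem .
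\]
Let $N\to\infty$ with $\ep$ and $\lambda$ fixed, and use \eqref{CDG}.
\end{proof}

\end{document}
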